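\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tX}{\tilde X}
\newcommand{\B}{\mathcal B}
\newcommand{\tB}{\tilde{\mathcal B}}
\newcommand{\J}{\mathcal J}

\begin{document}

\title[Bar codes, Jordan blocks and homotopy invariance]{Bar codes, Jordan blocks and homotopy invariance for angle valued maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burghelea and Haller proved that the Jordan blocks of a tame angle valued map, and the number of its closed $r$-bar codes plus its open $(r-1)$-bar codes, are homotopy invariants. We give a shorter proof. Near each level, the map sending a cycle to its class is extended to all singular chains, compatibly with inclusions and deck transformations. This replaces the chain complex of the infinite cyclic cover by a direct sum of cellular chain complexes of intervals. The homotopy invariance is read off from this sum. So are their formulas for Novikov, twisted and interlevel homology, and their description of the monodromy by a linear relation.
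\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $\kappa$, used as coefficients for all singular chains and homology. The homology of the levels of a tame map $f\colon X\to S^1=\R/2\pi\Z$ is recorded, in each degree $r$, by two finite multisets. They were defined by Burghelea and Dey \cite{BD}, after the real valued case had been treated in \cite{CSM}.

The first, $\B_r(f)$, consists of bounded intervals taken up to translation by $2\pi\Z$, the \emph{bar codes}. We write $\B^c_r(f)$ for the closed ones and $\B^o_r(f)$ for the open ones. The second, $\J_r(f)$, consists of \emph{Jordan blocks}, that is, isomorphism classes of indecomposable pairs $(V,T)$ with $T$ an automorphism of a finite dimensional vector space $V$.

The main result of Burghelea and Haller in \cite{BH12} says that $\J_r(f)$ and
\[
N_r(f):=\sharp\B^c_r(f)+\sharp\B^o_{r-1}(f)
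\]
depend only on the homotopy type of the pair $(X,\xi_f)$, where $\xi_f\in H^1(X;\Z)$ is the class of $f$. In this paper we derive it, together with the other main theorems of \cite{BH12}, from one elementary remark. The parts of $X$ just below and just above a level are disjoint. Linear maps chosen independently on their chains can therefore be extended together (Lemma~\ref{L:p}). This lets us replace chains by homology near all levels at once, \emph{before} the pieces are glued. After that, the only thing to compute is the homology of a segment relative to some of its ends.

The plan is as follows. Section~\ref{S:results} contains the definitions and statements; the homotopy invariance is Corollary~\ref{C:main}. Section~\ref{S:graphs} makes the computation for a segment. Sections~\ref{S:proof} and~\ref{S:relation} contain the proofs, and that of Corollary~\ref{C:main} is complete at the end of subsection~\ref{SS:main}. Section~\ref{S:examples} gives two examples. The appendix checks the property of tame maps that underlies the definition of the invariants.

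\smallskip
\noindent\emph{Earlier work.}
The proof in \cite{BH12} replaces $X$ by an iterated mapping torus and obtains exact sequences involving kernels and cokernels of block matrices. It computes these for each indecomposable representation and its truncations, chooses compatible splittings, and passes to a direct limit. The theorem on linear relations has a separate proof, using two Novikov chain complexes and locally finite homology. The later paper \cite{BH17} also works with block matrices and exact sequences, and finds the monodromy as the torsion of a cokernel over the Laurent polynomials. Burghelea \cite{B15} proves the invariance of the monodromy defined by linear relations in another way, using Hilbert cube manifolds.

We share with \cite{BH12,BH17} the infinite cyclic cover and the Mayer--Vietoris principle, here in the form of small simplices. We need no model for $X$, no matrix computations, no splitting of homology sequences, no limits and no completed chain complexes.

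Several ingredients are known. Curry \cite[Section~8.2]{Cu} identified the homology of a bar code with the Borel--Moore homology of its interval, which is the idea of Lemma~\ref{L:interval}. As an isomorphism of vector spaces, formula~\eqref{E:split} is familiar for covers with one dimensional nerve; see \cite{CGN} for cohomology. Lemma~\ref{L:p} is an explicit, equivariant case of the principle that a complex of quiver representations is quasi-isomorphic to its homology. Derived or chain level treatments of interlevel persistence appear in \cite{BGO,U}. The exact sequence in subsection~\ref{SS:dim} is Milnor's \cite{M}. None of these results is assumed below. Apart from textbook topology and algebra, we quote only the classification of representations by which bar codes and Jordan blocks are defined.

\section{The main results}\label{S:results}

\subsection{Tame maps and their invariants}

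\begin{definition}
Let $X$ be a compact ANR. A continuous map $f\colon X\to S^1$ is \emph{tame} if each level is a deformation retract of an open neighborhood, and $f$ is a Hurewicz fibration over the complement of a finite set $\Sigma$.
\end{definition}

Real valued maps are included by embedding $\R$ in $S^1$. Put
\[
\tX=\{(x,t)\in X\times\R\mid f(x)=t \bmod 2\pi\},\qquad \tau(x,t)=(x,t-2\pi).
\]
For $A\subset\R$ let $\tX_A$ be the part of $\tX$ where $t\in A$.

Take $\Sigma$ nonempty. Its preimage divides $\R$ into \emph{cells}: vertices $v$ and open edges $e$. Call $A$ \emph{admissible} if $A=\R$, or if $A=[a,b]$ for vertices $a\le b$. In the second case let $A^*$ be the union of $A$ and the two adjacent edges. Put $\R^*=\R$ and $e^*=e$. Tameness implies (see the appendix) that
\begin{equation}\label{E:tame}
\tX_A\subset\tX_{A^*}\quad\text{and}\quad\tX_t\subset\tX_e
\quad\text{induce isomorphisms in homology}
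\end{equation}
for admissible $A$ and for $t\in e$.

A \emph{representation} $\rho$ consists of a vector space $\rho(\sigma)$ for each cell $\sigma$, and linear maps
\[
\rho(v)\xleftarrow{\ \beta\ }\rho(e)\xrightarrow{\ \alpha\ }\rho(w)
\]
for each edge $e=(v,w)$. It is \emph{periodic} if it is equipped with isomorphisms $\tau\colon\rho(\sigma)\to\rho(\sigma-2\pi)$ commuting with $\alpha$ and $\beta$. For $m=\sharp\Sigma$, a periodic representation is the same as a representation of the cyclic graph $G_{2m}$ of \cite{BD,BH12}. The one attached to $f$ is
\[
\rho_r(\sigma)=H_r(\tX_{\sigma^*}),
\]
with $\alpha$ and $\beta$ induced by inclusions. By \eqref{E:tame} this is the usual zigzag formed by the homology of the regular and critical levels. Its spaces are finite dimensional, since the levels are compact ANRs.

For a bounded interval $I$ whose ends are vertices, let $\kappa_I$ be the representation equal to $\kappa$ on the cells contained in $I$ and to $0$ elsewhere, with identity maps between the nonzero spaces. For a vector space $V$, let $\underline V$ have $V$ on every cell and $\alpha=\beta=\mathrm{id}$.

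By the classification of Nazarova and Donovan--Freislich (\cite{N,DF}, see \cite[Section~4]{BD}), a periodic representation with finite dimensional spaces is a finite direct sum of representations of the following two kinds, and the summands are unique up to isomorphism and order:
\begin{enumerate}
\item $\bigoplus_{k\in\Z}\kappa_{I+2\pi k}$, where $\tau$ maps each summand identically to its translate by $-2\pi$;
\item $\underline V$, where $\tau$ acts by $T$ and $(V,T)$ is a Jordan block.
\end{enumerate}
In the second case $T$ is the transport $\beta^{-1}\alpha\cdots\beta^{-1}\alpha$ once around the circle in the positive direction.\footnote{This is the reason for the sign in the definition of $\tau$. The opposite deck transformation acts by $T^{-1}$.}

By definition, $\B_r=\B_r(f)$ and $\J_r=\J_r(f)$ list the summands of $\rho_r$; they are empty for $r<0$. Let $\tB_r$ be the family of all translates $I+2\pi k$, indexed by $(I,k)\in\B_r\times\Z$, and define $\tB^c_r$ and $\tB^o_r$ likewise. Let $(V_r,T_r)$ be the direct sum of the blocks in $\J_r$. Then
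\begin{equation}\label{E:def}
\rho_r\cong\bigoplus_{I\in\tB_r}\kappa_I\ \oplus\ \underline{V_r}.
\end{equation}
Enlarging $\Sigma$ only inserts isomorphisms into $\rho_r$, and so changes neither $\B_r$ nor $\J_r$. We may thus assume that any given finite set of real numbers consists of vertices.

\subsection{The results}

For a closed interval $A$, or $A=\R$, put
\[
S_r(A)=\{I\in\tB_r\mid I\cap A\text{ is nonempty and closed}\}\ \sqcup\ \{I\in\tB^o_{r-1}\mid I\subset A\}.
\]
Write $\kappa[S]$ for the vector space with basis $S$. Throughout, $f$ is tame. Everything will follow from the next statement, an equivariant form of \cite[Observation~5.1]{BH12}.

\begin{theorem}\label{T:basis}
There are isomorphisms
\[
H_r(\tX_A)\cong\kappa[S_r(A)]\oplus V_r,
\]
one for each admissible $A$, with the following properties.
\begin{enumerate}
\item An inclusion $A\subset A'$ induces the identity on $V_r$. It sends $I\in S_r(A)$ to $I$ if $I\in S_r(A')$, and to $0$ otherwise.
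\item The map $\tau\colon\tX_A\to\tX_{A-2\pi}$ induces $T_r$ on $V_r$ and sends $I$ to $I-2\pi$.
\end{enumerate}
\end{theorem}

Let $\Lambda=\kappa[T^{-1},T]$ act on the chains and homology of $\tX$ by $T=\tau_*$. The \emph{Novikov homology} is $H^N_r(X;\xi_f)=H_r(\tX)\otimes_\Lambda\kappa[T^{-1},T]]$. Its dimension over the field of Laurent series is the \emph{Novikov--Betti number}. The kernel of $H_r(\tX)\to H^N_r(X;\xi_f)$, with the action of $T$, is the \emph{monodromy} of $(X,\xi_f)$.

\begin{theorem}[{\cite[Theorems 2.5(2) and 2.6(2),(3)]{BH12}}]\label{T:module}
As a $\Lambda$-module,
\[
H_r(\tX)\cong\Lambda^{N_r(f)}\oplus V_r,
\]
where $T$ acts on $V_r$ by $T_r$. The $r$-th Novikov--Betti number of $(X,\xi_f)$ is $N_r(f)$, and its monodromy in degree $r$ is isomorphic to $(V_r,T_r)$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 2.8]{BH12}}]\label{C:main}
Let $f_i\colon X_i\to S^1$, $i=1,2$, be tame. Suppose there is a homotopy equivalence $\omega\colon X_1\to X_2$ with $f_2\omega\simeq f_1$, equivalently with $\omega^*\xi_{f_2}=\xi_{f_1}$. Then for all $r$
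\[
\sharp\B^c_r(f_1)+\sharp\B^o_{r-1}(f_1)=\sharp\B^c_r(f_2)+\sharp\B^o_{r-1}(f_2)
\quad\text{and}\quad\J_r(f_1)=\J_r(f_2).
\]
\end{corollary}

For $u\in\kappa\setminus0$, the twisted homology $H_*(X;u\xi_f)$ is the homology of the quotient $C_*(\tX)/(uT-1)C_*(\tX)$, on which translation by $+2\pi$ acts as $u$. Put $j_r(\lambda)=\dim\ker(T_r-\lambda)$. This is the number of Jordan cells with eigenvalue $\lambda$ in the normal form of $T_r$ over $\overline\kappa$.

\begin{theorem}[{cf.\ \cite[Theorems 2.5(1), 2.6(1) and Observation 2.7]{BH12}}]\label{T:dim}
For $u\in\kappa\setminus0$ and real numbers $a\le b$,
\begin{align}
\dim H_r(X;u\xi_f)&=N_r(f)+j_r(u^{-1})+j_{r-1}(u^{-1}),\label{E:twisted}\\
\dim H_r(\tX_{[a,b]})&=\sharp S_r([a,b])+\dim V_r.\label{E:a}
\end{align}
Let $A$ be a nonempty finite union of compact intervals, and put
\[
E=\{I\in\tB^c_r\mid I\cap A\ne\emptyset\}\sqcup\{I\in\tB^o_{r-1}\mid I\subset A\}.
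\]
Let $\overline E$ be the image of $E$ in $\B^c_r\sqcup\B^o_{r-1}$. Then
\begin{align}
\dim\im\bigl(H_r(\tX_A)\to H_r(\tX)\bigr)&=\sharp E+\dim V_r,\label{E:b}\\
\dim\im\bigl(H_r(\tX_A)\to H_r(X)\bigr)&=\sharp\overline E+j_r(1).\label{E:c}
\end{align}
\end{theorem}

The cases $u=1$ and $a=b$ give the Betti numbers of $X$ and of the levels, as in \cite{BD}. Formulas \eqref{E:twisted} and \eqref{E:a} each correct a slip in the printed statement of \cite{BH12}. Section~\ref{S:examples} shows that both changes are necessary.

Finally, let $R\subset W\times W$ be a linear relation, that is, a subspace; write $xRy$ for $(x,y)\in R$. Let $D$ consist of the vectors occurring in a two-sided infinite chain $\cdots Rx'RxRx''R\cdots$. Let $K_+$, resp.\ $K_-$, consist of the $x$ admitting a finite chain $xR\cdots R0$, resp.\ $0R\cdots Rx$. The \emph{regular part} of $R$ is the relation induced by $R\cap(D\times D)$ on
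\[
D/\bigl(D\cap(K_-+K_+)\bigr).
\]
For $t\in\R$, the space $\tX_{[t,t+2\pi]}$ is $X$ cut open along the level of $t$. Define $R^t$ on $H_r(\tX_t)$ by letting $xR^ty$ mean that $x$ and $\tau_*^{-1}y$ have the same image in $H_r(\tX_{[t,t+2\pi]})$.

\begin{theorem}[{\cite[Theorem 2.9]{BH12}}]\label{T:relation}
For every $t$, the regular part of $R^t$ is isomorphic to the graph of $T_r\colon V_r\to V_r$.
\end{theorem}

\section{Graph representations}\label{S:graphs}

For a representation $\rho$ and an admissible $A$, let $K(A;\rho)$ be the complex
\begin{equation}\label{E:K}
\bigoplus_{e\subset A}\rho(e)\xrightarrow{\ \alpha-\beta\ }\bigoplus_{v\in A}\rho(v)
\end{equation}
in degrees $1$ and $0$, and let $H_*(A;\rho)$ be its homology. It commutes with direct sums in $\rho$. It is natural for inclusions of admissible sets and, if $\rho$ is periodic, for $\tau$.

\begin{lemma}\label{L:interval}
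Let $A$ be admissible.
\begin{enumerate}
\item $H_0(A;\underline V)=V$, through the copy of $V$ at any vertex, and $H_1(A;\underline V)=0$.
\item $H_0(A;\kappa_I)=\kappa$ if $I\cap A$ is nonempty and closed, with the common class of its vertices as generator. Otherwise it is zero.
\item $H_1(A;\kappa_I)=\kappa$ if $I$ is open and contained in $A$, with the sum of its edges as generator. Otherwise it is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
$K(A;\underline V)$ is the cellular chain complex of the contractible space $A$ with coefficients in $V$. For $P=I\cap A$, the complex $K(A;\kappa_I)$ is the cellular chain complex of the pair $(\overline P,\overline P\setminus P)$. If $P\neq\emptyset$, this pair is a point or a segment, relative to none, one or both of its ends. Its homology is accordingly $\kappa$ in degree $0$, zero, or $\kappa$ in degree $1$. As $A$ is closed, both ends are missing from $P$ exactly when $I$ is open and $I\subset A$.
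\end{proof}

\section{Proof of the main results except Theorem~\ref{T:relation}}\label{S:proof}

\subsection{Homotopy invariance}\label{SS:main}

For a cell $\sigma$ let $C(\sigma)=C_*(\tX_{\sigma^*})$. Let $Z(\sigma)$ be its cycles and $H(\sigma)=\bigoplus_r\rho_r(\sigma)$ its homology, regarded as a complex with zero differential. Both $C$ and $H$ are periodic representations in chain complexes.

\begin{lemma}\label{L:p}
There are chain maps $p_\sigma\colon C(\sigma)\to H(\sigma)$ which send every cycle to its class and commute with $\alpha$, $\beta$ and $\tau$.
\end{lemma}

\begin{proof}
We work degree by degree. We make the choices for one cell in each $\tau$-orbit and carry them to the other cells by $\tau$. For an edge $e$, let $p_e$ be any linear extension of the class map $Z(e)\to H(e)$.

Let $v$ be a vertex, with edge $e$ on its left and $e'$ on its right. Since $\tX_e$ and $\tX_{e'}$ are disjoint, $C(e)\oplus C(e')$ is a subcomplex of $C(v)$. The map $\alpha p_e+\beta p_{e'}$ on this subcomplex and the class map on $Z(v)$ agree on the intersection of their domains, which is $Z(e)\oplus Z(e')$. Let $p_v$ be a common linear extension. Every $p_\sigma$ kills boundaries, so it is a chain map.
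\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:basis}]
For $\rho=C$ or $H$, let $K(A;\rho)$ be the mapping cone of the chain map \eqref{E:K}. Consider
\[
C_*(\tX_{A^*})\xleftarrow{\ s\ }K(A;C)\xrightarrow{\ p\ }K(A;H),
\]
where $s$ adds up the vertex components and vanishes on the edge components. Both maps commute with inclusions $A\subset A'$ and with $\tau$. Each $p_\sigma$ is an isomorphism in homology, hence so is $p$, by the five lemma.

The open sets $\tX_{v^*}$, $v\in A$, cover $\tX_{A^*}$. Two of them can meet only if their vertices are the ends of an edge $e\subset A$, and then the intersection is $\tX_e$. No three meet. Hence
\[
0\to\bigoplus_{e\subset A}C(e)\xrightarrow{\alpha-\beta}\bigoplus_{v\in A}C(v)\to\sum_{v\in A}C(v)\to0
\]
is exact, as one sees one singular simplex at a time. By the theorem on small simplices \cite[Proposition~2.21]{H}, the chains subordinate to an open cover compute singular homology. So $s$ is an isomorphism in homology too.

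The complex $K(A;H)$ is the direct sum of the complexes $K(A;\rho_r)$, shifted up by $r$. With \eqref{E:tame} we obtain isomorphisms
\begin{equation}\label{E:split}
H_r(\tX_A)\cong H_0(A;\rho_r)\oplus H_1(A;\rho_{r-1})
\end{equation}
which commute with inclusions and with $\tau$. Insert \eqref{E:def} and apply Lemma~\ref{L:interval}. The right side becomes $\kappa[S_r(A)]\oplus V_r$, and the generators named in that lemma transform as stated in (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:module}]
Take $A=\R$. Translation acts freely on $S_r(\R)=\tB^c_r\sqcup\tB^o_{r-1}$ with $N_r(f)$ orbits, so $\kappa[S_r(\R)]\cong\Lambda^{N_r(f)}$. This summand embeds in its tensor product with the field of Laurent series. The tensor product of $V_r$ with that field is zero, because the characteristic polynomial of $T_r$ annihilates $V_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
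The homotopic maps $f_1$ and $f_2\omega$ pull $\R\to S^1$ back to isomorphic $\Z$-coverings. So $\omega$ lifts to a homotopy equivalence $\tX_1\to\tX_2$ of the infinite cyclic covers which commutes with $\tau$, and their homologies are isomorphic $\Lambda$-modules. By Theorem~\ref{T:module}, $N_r(f_i)$ is the rank of the module in degree $r$, and $\J_r(f_i)$ lists the indecomposable summands of its torsion submodule. This list is unique, since $\Lambda$ is a principal ideal domain.
\end{proof}

\subsection{The dimension formulas}\label{SS:dim}

\begin{proof}[Proof of Theorem~\ref{T:dim}]
Enlarge $\Sigma$ so that $[a,b]$ and the components of $A$ are admissible. Then \eqref{E:a} is part of Theorem~\ref{T:basis}. Property (1), applied to each component of $A$, shows that the image of $H_r(\tX_A)$ in $H_r(\tX)$ is $\kappa[E]\oplus V_r$. This is \eqref{E:b}.

Multiplication by $uT-1$ is injective on the free $\Lambda$-module $C_*(\tX)$. The resulting long exact sequence gives
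\[
0\to\coker\bigl(uT-1\mid H_r(\tX)\bigr)\to H_r(X;u\xi_f)\to\ker\bigl(uT-1\mid H_{r-1}(\tX)\bigr)\to0.
\]
On $\Lambda$, the map $uT-1$ is injective with one dimensional cokernel. On $V_r$, its kernel and cokernel both have dimension $j_r(u^{-1})$. So Theorem~\ref{T:module} gives \eqref{E:twisted}.

For $u=1$ the sequence shows that $H_r(\tX)\to H_r(X)$ induces an injection of
\[
H_r(\tX)/(T-1)H_r(\tX)=\kappa[\B^c_r\sqcup\B^o_{r-1}]\oplus\coker(T_r-1).
\]
The image of $\kappa[E]\oplus V_r$ in this quotient is $\kappa[\overline E]\oplus\coker(T_r-1)$. This is \eqref{E:c}.
\end{proof}

\section{Proof of Theorem~\ref{T:relation}}\label{S:relation}

Make $t$ a vertex and put $A=[t,t+2\pi]$. By Theorem~\ref{T:basis},
\[
H_r(\tX_t)=V_r\oplus\bigoplus_{I\in\B_r}W_I,
\]
where $W_I$ has as basis the translates of $I$ containing $t$. By properties (1) and (2), $R^t$ is a direct sum of relations on these summands. The spaces $D$ and $K_\pm$, and hence the regular part, can be computed summand by summand.

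On $V_r$ the relation is $x=T_r^{-1}y$, the graph of $T_r$. Here $D=V_r$ and $K_\pm=0$, so it is its own regular part. It remains to show that each nonzero $W_I$ has regular part zero.

Number the translates of $I$ so that $I_{j+1}=I_j-2\pi$ and $I_1,\dots,I_n$ are those containing $t$. For $x=\sum x_jI_j$ and $y=\sum y_jI_j$ in $W_I$, the relation $xR^ty$ says that $\sum x_jI_j$ and $\sum y_jI_{j-1}$ agree once the intervals outside $S_r(A)$ are deleted. The intervals $I_1,\dots,I_{n-1}$ contain $A$. The interval $I_n$ contains $t$ but not $t+2\pi$, and $I_0$ contains $t+2\pi$ but not $t$. So $xR^ty$ is equivalent to the conditions
\begin{align*}
y_{j+1}&=x_j&&\text{for }1\le j<n,\\
x_n&=0&&\text{if $I$ is closed on the right},\\
y_1&=0&&\text{if $I$ is closed on the left}.
\end{align*}
If $I$ is open on the right, every $x$ is related to $(0,x_1,\dots,x_{n-1})$. After $n$ such steps we reach $0$, so $K_+=W_I$. If $I$ is closed on the right, an infinite chain starting at $x$ forces $x_n=0$, then $x_{n-1}=0$, and so on. Thus $D=0$. In both cases the regular part is zero. \qed

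\section{Examples}\label{S:examples}

\noindent\emph{A height function.}
Let $X$ be a round circle, mapped by a height function onto an arc $[a,b]$ with $0<b-a<2\pi$. Over this arc $\rho_0$ is $\kappa\leftarrow\kappa^2\to\kappa$, where both maps add the coordinates. The basis $(1,0)$, $(1,-1)$ gives the bar codes $[a,b]$ and $(a,b)$, and there are no Jordan blocks. The first bar code generates $H_0(\tX)\cong\Lambda$ and the second generates $H_1(\tX)\cong\Lambda$.

Both meet $[a,b]$, while $\tX_{[a,b]}$ is connected. So in \eqref{E:a} one must require $I\cap[a,b]$ to be closed. This condition is missing from \cite[Theorem~2.6(1a)]{BH12}.

\medskip
\noindent\emph{A mapping torus.}
Let $\kappa=\mathbb Q$. Let $X$ be the quotient of $\{|z|=1\}\times[0,2\pi]$ by $(z,2\pi)\sim(z^2,0)$, with $f$ induced by the second coordinate. There are no bar codes, $(V_0,T_0)=(\mathbb Q,1)$ and $(V_1,T_1)=(\mathbb Q,2)$. For $u=1/2$, formula \eqref{E:twisted} gives the twisted Betti numbers $0,1,1$, in agreement with $\chi(X)=0$.

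The statement of \cite[Theorem~2.5(1)]{BH12} has $j_{r-1}(u)$ as its last term. That would give $0,1,0$, and so the wrong Euler characteristic. The proof given there has $u^{-1}$ in both degrees, as we do.

\appendix
\section{Levels and their neighborhoods}

We verify \eqref{E:tame}. For Theorem~\ref{T:module} and Corollary~\ref{C:main} it serves only to identify $\rho_r$ with the zigzag of levels.

The projection $\tX_e\to e$ is a fibration. So $\tX_J\subset\tX_e$ is a homotopy equivalence for each nonempty subinterval $J\subset e$, in particular for a point. Now let $A=[a,b]$ be admissible and $U=(a-\epsilon,b+\epsilon)\subset A^*$. Excising $\tX_A$, we conclude that the inclusion $j\colon\tX_U\to\tX_{A^*}$ is an isomorphism in homology.

Choose deformation retractions of neighborhoods onto the levels of $a$ and $b$ which fix these levels pointwise.\footnote{This is no restriction. A level is a neighborhood retract in an ANR, hence an ANR. A closed pair of ANRs has the homotopy extension property, so \cite[Corollary~0.20]{H} applies.} Since $X$ is compact, for small $\epsilon$ they are defined over $(a-\epsilon,a]$ and $[b,b+\epsilon)$, and there they change the value of $f$ as little as we wish. Lift them to $\tX$ and join them with the constant homotopy on $\tX_A$. This gives a homotopy from $j$ to $iq$, where $q\colon\tX_U\to\tX_A$ is a retraction and $i\colon\tX_A\to\tX_{A^*}$ is the inclusion. Thus $i_*q_*$ is bijective and $q_*$ is surjective, so $i_*$ is bijective. \qed

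\end{document}
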